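\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{Optimal covers of the standard grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many lines does it take to cover each nonzero point of the standard grid $\{0,1,\dots,m\}^2$ at least $k$ times, if no line may contain the origin? Bishnoi, Boyadzhiyska, Das and den Bakker showed that, for large $k$ and $m$, the answer lies between $(2-e^{-1/2}+o(1))km$ and $(\sqrt2+o(1))km$, and they asked for the correct constant.

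We prove that the constant is $\sqrt2$. In fact, we find the exact answer for infinitely many $k$ when $m$ is fixed, and for infinitely many $m$ when $k$ is fixed. Our lower bounds come from an LYM-type weighting, and they hold for every square grid with the origin in a corner. We also solve the asymptotic problem for rectangular standard grids. Finally, we extend the Clifton--Huang inequality from hyperplanes to slabs, which for large $k$ determines the answer in every dimension to within a factor of two.
\end{abstract}

\section{Introduction}\label{sec:intro}

The grid $\{0,1,\dots,m\}^2$ is contained in a union of $m+1$ lines, and yet $2m$ lines are required if we must cover all of its points except the origin. This is an instance of the theorem of Alon and F\"uredi~\cite{AF}, whose analogue over finite fields goes back to Jamison~\cite{Jam}. One striking feature of the theorem is that only the side lengths of the grid matter, and not the way its points are spaced. This ceases to be true once the points have to be covered several times, and the problem is then already challenging in the plane.

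\subsection{Covering grids with multiplicity}

A \emph{grid} is a product $\Gamma=S_1\times\dots\times S_d$ of finite sets of reals, each containing $0$. An \emph{almost $k$-cover} of $\Gamma$ is a multiset of hyperplanes, none containing the origin, such that every other point of $\Gamma$ lies on at least $k$ of them. We write $f(\Gamma,k)$ for the least size of such a cover. Ball and Serra~\cite{BS} used the polynomial method to prove that
\begin{equation}\label{eq:BS}
f(\Gamma,k)\ge\sum_{i=1}^d(|S_i|-1)+(k-1)\max_i(|S_i|-1).
\end{equation}

When $k$ is large, one can often do better by weighting the points. For the hypercube $\{0,1\}^d$, Clifton and Huang~\cite{CH} gave each point with $t\ge1$ nonzero coordinates the weight
\begin{equation}\label{eq:CHweight}
\frac{1}{t\binom dt},
\end{equation}
so that the total weight is the harmonic number $H_d$. They then proved the following generalisation of the LYM inequality.

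\begin{thm}[\cite{CH}]\label{thm:CH}
Under the weighting~\eqref{eq:CHweight}, every hyperplane that misses the origin has weight at most $1$.
\end{thm}

It follows that $f(\{0,1\}^d,k)\ge H_dk$, which is asymptotically tight as $k\to\infty$. Das, Djaljapayan, Lin and Yu~\cite{DDLY} turned the proof into an exact formula for the weight of a hyperplane, by sorting the permutations of $[d]$ into good, bad and redundant ones. By rotating intervals of these permutations, they obtained a stability version of Theorem~\ref{thm:CH}. We shall use a similar way of accounting for weight in this paper.

The planar problem was taken up by Bishnoi, Boyadzhiyska, Das and den Bakker~\cite{BBDB}. They showed that a typical grid with $m+1$ points on each side requires $(\frac32+o(1))km$ lines. The \emph{standard grid} $\Gamma_m=\{0,1,\dots,m\}^2$ can be covered more cheaply, thanks to its long diagonals, but here their bounds did not meet.

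\begin{thm}[\cite{BBDB}]\label{thm:BBDB}
As $k,m\to\infty$,
\[ \left(2-e^{-1/2}+o(1)\right)km\le f(\Gamma_m,k)\le\left(\sqrt2+o(1)\right)km. \]
\end{thm}

They showed that the upper bound is tight for covers using only lines of slope $0$, $\infty$ and $-1$, and asked for the true asymptotic value of $f(\Gamma_m,k)$. They also asked whether the standard grid is the easiest grid of its size to cover, and how elongated a rectangular standard grid must be for~\eqref{eq:BS} to be tight. Later work has considered triangular grids~\cite{BCH}, half-grids~\cite{BN} and the grids $\{0,1,\dots,m\}^d$~\cite{HWW}, but to our knowledge Theorem~\ref{thm:BBDB} has not been improved.

\subsection{Our results}

Our main result closes the gap in Theorem~\ref{thm:BBDB}, and it does not require both parameters to be large. Given $m\ge1$ and $k\ge2$, let $N$ and $L$ be the positive integers with
\[ \binom N2<m(m+1)\le\binom{N+1}2 \qquad\text{and}\qquad L(L-1)<\binom k2\le L(L+1), \]
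and set
\[ \varphi(m)=\frac{m(m+1)}{N}+\frac{N-1}{2} \qquad\text{and}\qquad \psi(k)=L+1+\frac1L\binom k2. \]
We call $S_1\times S_2$ an \emph{$(m,n)$-corner grid} if $S_1$ consists of $0$ and $m$ positive numbers, and $S_2$ consists of $0$ and $n$ positive numbers.

\begin{thm}\label{thm:main}
Let $m\ge1$ and $k\ge2$, and let $\Gamma$ be an $(m,m)$-corner grid. Then
\begin{enumerate}[(i)]
\item $f(\Gamma,k)\ge k\varphi(m)$, with equality if $\Gamma=\Gamma_m$ and $N$ divides $k$, and
\item $f(\Gamma,k)\ge m\psi(k)$, with equality if $\Gamma=\Gamma_m$ and $L$ divides $m$.
\end{enumerate}
Moreover, we always have $f(\Gamma_m,k)\le\min\{k\varphi(m)+2m,\ m\psi(k)+2k\}$.
\end{thm}

For example, $f(\Gamma_3,k)=\frac{22}{5}k$ whenever $5\mid k$, and $f(\Gamma_m,5)=\frac{22}{3}m$ whenever $3\mid m$. Under either divisibility condition, no corner grid is easier to cover than the standard one. For general parameters we obtain the following.

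\begin{cor}\label{cor:sqrt2}
We have $f(\Gamma_m,k)=\sqrt2\,km+O(k+m)$. Furthermore,
\[ \lim_{k\to\infty}\frac{f(\Gamma_m,k)}{k}=\varphi(m) \qquad\text{and}\qquad \lim_{m\to\infty}\frac{f(\Gamma_m,k)}{m}=\psi(k), \]
and every $(m,m)$-corner grid $\Gamma$ satisfies $f(\Gamma,k)\ge f(\Gamma_m,k)-2\min\{k,m\}$.
\end{cor}

\begin{proof}
The definition of $N$ gives $N=\sqrt2\,m+O(1)$ and $N-1<\varphi(m)\le N$. All the assertions now follow by comparing the upper and lower bounds in Theorem~\ref{thm:main}.
\end{proof}

The constant $\sqrt2$ is explained by the rectangular grids $\Gamma_{m,n}=\{0,\dots,m\}\times\{0,\dots,n\}$, where each unit of multiplicity costs roughly the length of the diagonal. For these grids we can also say exactly when the Ball--Serra bound is attained.

\begin{thm}\label{thm:rect}
Let $m\ge n\ge1$ and $k\ge2$. Then
\begin{enumerate}[(a)]
\item $f(\Gamma_{m,n},k)=k\sqrt{m^2+n^2}+O(k\sqrt m+m)$, and
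\item $f(\Gamma_{m,n},k)=km+n$ if and only if $m\ge(k-1)n$.
\end{enumerate}
\end{thm}

The sufficiency of the condition in (b) was shown in~\cite{BBDB}; what is new is its necessity.

In higher dimensions, we show that Theorem~\ref{thm:CH} remains true when the hyperplane is thickened to a slab.

\begin{thm}\label{thm:slab}
For every $c\in\mathbb{R}^d$, the set $\{x\in\{0,1\}^d:1\le c\cdot x<2\}$ has weight at most $1$ under the weighting~\eqref{eq:CHweight}.
\end{thm}

The slab cannot be enlarged, since for $d\ge2$ the points with $1\le\sum_ix_i\le2$ have weight $\frac32$. For the grid $\{0,\dots,m\}^d$ and large $k$, the bounds given by~\eqref{eq:BS} and Theorem~\ref{thm:CH} are roughly $mk$ and $H_dk$ respectively. Theorem~\ref{thm:slab} shows that these two effects multiply.

\begin{cor}\label{cor:highdim}
For all $d,m,k\ge1$, we have
\[ \ceil*{\frac m2}H_d\,k\le f\left(\{0,1,\dots,m\}^d,k\right)\le mH_d\,k+2^dm. \]
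\end{cor}

\paragraph{Organisation}
Section~\ref{sec:hooks} introduces the random lattice paths that define our planar weighting. In Section~\ref{sec:weights} we bound the weights of lines and slabs, obtaining the lower bounds in Theorems~\ref{thm:main}(i) and~\ref{thm:rect}(a), as well as Theorem~\ref{thm:slab}. Section~\ref{sec:covers} contains the matching constructions and the remaining lower bounds. We close with some open problems in Section~\ref{sec:conc}.

\section{By hook or by crook}\label{sec:hooks}

In Lubell's proof of the LYM inequality~\cite{Lub}, the weight of a point is the probability that a random chain passes through it. We shall weight the grid in the same way, using chains that turn only once.

Let $\Gamma$ be an $(m,n)$-corner grid with $m\ge n\ge1$. We label its points by pairs $(x,y)\in\Gamma_{m,n}$, respecting the order in each coordinate. For $x,y\ge1$, \emph{column $x$} and \emph{row $y$} are the vertical and horizontal lines through $(x,y)$. A line is \emph{oblique} if it is neither vertical nor horizontal. Thus every line that meets $\Gamma$ and misses the origin is a row, a column, or oblique.

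\begin{defn}
The two \emph{hooks} ending at $(a,b)$ are
\begin{align*}
R(a,b)&=\{(x,0):1\le x\le a\}\cup\{(a,y):1\le y\le b\},\\
U(a,b)&=\{(0,y):1\le y\le b\}\cup\{(x,b):1\le x\le a\}.
\end{align*}
The first sets off to the right and the second sets off upwards. Both have \emph{length} $a+b$.
\end{defn}

Given a random hook $P$, we give each point $v$ the weight $w(v)=\PP(v\in P)$, so that a line $\ell$ has weight $w(\ell)=\EE|\ell\cap P|$. The lines of an almost $k$-cover have total weight at least $k\,\EE|P|$. Hence, if every line missing the origin has weight at most $C$, then
\begin{equation}\label{eq:LP}
f(\Gamma,k)\ge\frac{k\,\EE|P|}{C}.
\end{equation}

An oblique line $\ell$ meets each leg of a hook at most once. Borrowing the terminology of~\cite{DDLY}, we call a hook \emph{bad}, \emph{good} or \emph{redundant} according to whether it contains zero, one or two points of $\ell$. Writing $\mathcal B$ and $\mathcal R$ for the events that $P$ is bad and redundant, we have
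\begin{equation}\label{eq:GBR}
w(\ell)=1-\PP(\mathcal B)+\PP(\mathcal R).
\end{equation}
Hooks are chains in the product order, so a line of negative slope has no redundant hooks, and its weight is at most $1$. For a line of positive slope, the redundant hooks add to the weight, in contrast to the redundant permutations of~\cite{DDLY}, and we must offset them with bad ones. The following notion helps us to find these.

\begin{defn}
The hooks $R(a,b)$ and $U(a',b')$ are \emph{compatible} if $a'\le a$ and $b\le b'$, and they do not end at a common point with both coordinates positive.
\end{defn}

\begin{lem}\label{lem:compatible}
If $P$ and $P'$ are compatible and $\ell$ is oblique, then $|\ell\cap P|+|\ell\cap P'|\le2$. That is, if one of the hooks is redundant, the other is bad.
\end{lem}

\begin{proof}
Let $P=R(a,b)$ and $P'=U(a',b')$. If $a=0$ or $b'=0$, then both hooks lie in a single axis, and $\ell$ meets each at most once. Otherwise, they are disjoint subsets of the boundary of the axis-parallel rectangle with opposite corners $(0,0)$ and $(a,b')$. An oblique line meets this boundary at most twice.
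\end{proof}

It remains to choose the distribution of $P$ so that the rows and columns are not too heavy. Fix an integer $N$ with $m<N\le m+n$ and a real $z\in[0,1]$, and put $\tau=N-1+z$. Our hook will have length $N$ with probability $z$, and length $N-1$ otherwise, so that $\EE|P|=\tau$. Independently, we choose its \emph{type}, which is
\[ R_a\ \text{ with probability }p_a\quad(N-n\le a\le m),\qquad U_b\ \text{ with probability }q_b\quad(N-m\le b\le n). \]
The hook of length $s$ and type $R_a$ is $R(a,s-a)$, and that of type $U_b$ is $U(s-b,b)$. The ranges of $a$ and $b$ ensure that these lie in the grid. We set $p_a=q_b=0$ outside these ranges, and write $(X,Y)$ for the end of $P$.

The parameter $\theta$ in the next lemma will be zero until Section~\ref{sec:improve}.

\begin{lem}\label{lem:balance}
Suppose that $\theta\in[0,1]$ satisfies $z\theta=0$ and
\begin{equation}\label{eq:param}
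\binom{m+1}2+\binom{n+1}2=\binom N2+zN+\theta(m+n).
\end{equation}
Then the probabilities $p_a$ and $q_b$ can be chosen so that, for all $1\le x\le m$ and $1\le y\le n$,
\begin{equation}\label{eq:balance}
\PP(X<x)=(\tau-x)p_x+\theta\one_{x=m}
\qquad\text{and}\qquad
\PP(Y<y)=(\tau-y)q_y+\theta\one_{y=n}.
\end{equation}
\end{lem}

\begin{proof}
We always have $X\ge N-1-n$ and $Y\ge N-1-m$. Thus the equations with $x<N-n$ or $y<N-m$ read $0=0$, and there remains one equation for each type. Define a square matrix $Q$, indexed by the types $T$, by
\begin{align*}
Q(T,R_x)&=x\big(\PP(X<x\mid T)-(\tau-x)\one_{T=R_x}-\theta\one_{x=m}\big),\\
Q(T,U_y)&=y\big(\PP(Y<y\mid T)-(\tau-y)\one_{T=U_y}-\theta\one_{y=n}\big).
\end{align*}
We need a probability vector $\pi$ with $\pi Q=0$.

The off-diagonal entries of $Q$ are nonnegative. This is clear when $\theta=0$. When $\theta>0$ the length is $N-1$, so $X<m$ for every type other than $R_m$, and $Y<n$ for every type other than $U_n$.

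Next, note that $\EE[XY\mid R_a]=a(\tau-a)$ and $\EE[XY\mid U_b]=b(\tau-b)$. The sum of the entries in row $T$ is therefore the expectation, given $T$, of
\[ \sum_{x=X+1}^mx+\sum_{y=Y+1}^ny-XY-\theta(m+n)=\binom{m+1}2+\binom{n+1}2-\binom{X+Y+1}2-\theta(m+n). \]
Since $\binom{X+Y+1}{2}$ has conditional expectation $\binom N2+zN$, each row sum is zero by~\eqref{eq:param}. Hence $I+\varepsilon Q$ is a stochastic matrix for small $\varepsilon>0$, and we may take $\pi$ to be a stationary distribution.
\end{proof}

A hook with $X\ge x$ enters column $x$ once, and it has further points there only if it is of type $R_x$. By~\eqref{eq:balance}, when $\theta=0$ the weight of this column is
\[ \PP(X\ge x)+(\tau-x)p_x=1. \]
Likewise, every row has weight exactly $1$.

\section{Weights of lines and slabs}\label{sec:weights}

In the first two subsections, we take $\theta=0$ and choose $N$ and $z\in(0,1]$ to satisfy~\eqref{eq:param}; that is,
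\begin{equation}\label{eq:N}
\binom N2<\binom{m+1}2+\binom{n+1}2=\binom N2+zN\le\binom{N+1}2.
\end{equation}
This forces $m<N\le m+n$, so Lemma~\ref{lem:balance} applies. When $m=n$, this is the $N$ of the introduction, and $\tau=\varphi(m)$. By the previous section, only lines of positive slope can have weight greater than $1$.

\subsection{Square grids}

When $m=n$, the equations~\eqref{eq:balance} are linear and are preserved by transposing the grid. By averaging, we may therefore assume that $p_a=q_a$ for all $a$. In this case the hooks can be matched up without reference to any particular line.

\begin{lem}\label{lem:pairing}
Let $m=n$, and let $P$ be a random hook given by Lemma~\ref{lem:balance}, for any admissible $N$, $z$ and $\theta$, with $p_a=q_a$ for all $a$. Then $P$ has the same distribution as a uniformly chosen member of a random compatible pair of hooks.
\end{lem}

\begin{proof}
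We only consider hooks of positive probability. Call $R(a,b)$ \emph{wide} if $b<a$, and \emph{tall} otherwise. Its transpose is $R(a,b)^\top=U(b,a)$, which has the same probability. Every wide hook is compatible with its own transpose. To each tall hook $T=R(a,b)$ we assign a wide partner $T^*$, distinguishing two cases.

\paragraph{Case (1)} $a>N-m$.

We take $T^*=R(b+1,a-1)$, which has the same length as $T$. We have $a<b+1\le m$, and $b+1=m$ is only possible when the length is $N$. By~\eqref{eq:balance}, $p_x=\PP(X<x)/(\tau-x)$ is nondecreasing for $x\le m-1$. If the length $N$ can occur, then $z>0$ and $\theta=0$, and this monotonicity extends to $x=m$. Thus $p_a\le p_{b+1}$, and $T^*$ is at least as likely as $T$.

\paragraph{Case (2)} $a=N-m$.

We take $T^*=R(m,N-m-1)$, which has probability $(1-z)p_m$. Its transpose is the only hook with $X<N-m$, so~\eqref{eq:balance} with $x=N-m$ gives
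\[ (m-1+z)p_{N-m}\le(1-z)p_m. \]
The left-hand side is at least the total probability of the tall hooks in this case. This is clear for $m\ge2$, while for $m=1$ the only tall hook is $R(1,1)$, which has probability $zp_1$.

\medskip

The partners in Case (1) differ from each other and from the partner in Case (2). Hence every wide hook is at least as likely as all the tall hooks assigned to it put together. In both cases, $(T,(T^*)^\top)$ and $(T^*,T^\top)$ are compatible pairs, and we select each of them with probability $2\,\PP(P=T)$. Finally, if a wide hook $W$ has probability $\mu$ left over, we select $(W,W^\top)$ with probability $2\mu$. A uniformly chosen member of the selected pair then has the same distribution as $P$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
The rows and columns have weight $1$, and Lemmas~\ref{lem:compatible} and~\ref{lem:pairing} show that every oblique line has weight at most $1$. By~\eqref{eq:LP}, $f(\Gamma,k)\ge k\tau=k\varphi(m)$.
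\end{proof}

\subsection{Rectangular grids}

In a rectangle, the two kinds of hook need not be equally likely, so we cannot expect to pair them up. For the standard grid, we can instead estimate the two terms in~\eqref{eq:GBR} directly.

\begin{lem}\label{lem:rect}
In $\Gamma_{m,n}$, every line that misses the origin has weight at most $1+\frac{1}{\tau-m}$.
\end{lem}

\begin{proof}
We may assume that $\ell$ has positive slope and that $\PP(\mathcal R)>0$. Then $\ell$ contains exactly one grid point on the axes. Suppose this is $(x_0,0)$; the other case is symmetric, since $\tau-n\ge\tau-m$. The remaining grid points of $\ell$ with $x+y\le N$ are $(x_0+gj,hj)$ for $1\le j\le J$, where $g$, $h$ and $J$ are positive integers. Put $x_1=x_0+gJ$ and $t=\tau-x_1$. Then $t\ge\tau-m>0$ and $J\le N-x_1\le t+1$.

Let $F(x)=\PP(X<x)$. By~\eqref{eq:balance}, $F(x+1)\ge F(x)+p_x=\frac{\tau-x+1}{\tau-x}F(x)$, so $(\tau-x+1)F(x)$ is nondecreasing. Setting $K=(t+1)F(x_1)\le t+1$, we deduce that
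\begin{equation}\label{eq:decay}
p_{x_1-i}\le\frac{K}{(t+i)(t+i+1)}\qquad\text{for }0\le i<x_1.
\end{equation}

We claim that a hook with $X<x_1$ is bad unless it has type $R_a$ with $a\ge x_0$. Indeed, a hook of type $R_a$ with $a<x_0$ lies to the left of every grid point of $\ell$. If a hook of type $U_b$ with $X<x_1$ met $\ell$, we would have $b<hJ$, and its length would be at most $x_1+hJ-2\le N-2$, which is impossible. Hence, by~\eqref{eq:decay},
\[ \PP(\mathcal B)\ge\frac{K}{t+1}-\sum_{i=1}^{gJ}\frac{K}{(t+i)(t+i+1)}=\frac{K}{t+1+gJ}. \]

On the other hand, a redundant hook has type $R_{x_1-gj}$ for some $0\le j<J$. Using~\eqref{eq:decay} again,
\begin{align*}
\PP(\mathcal R)&\le\frac{K}{t(t+1)}+\sum_{j=1}^{J}\frac{K}{(t+1+g(j-1))(t+1+gj)}\\
&=\frac{K}{t(t+1)}+\frac{KJ}{(t+1)(t+1+gJ)}\le\frac1t+\PP(\mathcal B).
\end{align*}
The lemma now follows from~\eqref{eq:GBR}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rect}(a)]
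Let $\delta=\tau-m$. Lemma~\ref{lem:rect} and~\eqref{eq:LP} give $f(\Gamma_{m,n},k)\ge k\left(\tau-\frac{\tau}{\delta+1}\right)$. Each line of a cover contains at most one point of the $x$-axis, so we also have $f(\Gamma_{m,n},k)\ge km=k(\tau-\delta)$. One of these two bounds is at least $k(\tau-\sqrt\tau)$, and~\eqref{eq:N} shows that $\tau=\sqrt{m^2+n^2}+O(1)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:slab}}

We now return to the hypercube, identifying its points with the subsets of $[d]$. In~\cite{CH,DDLY}, one rotation is selected from each cyclic ordering of a set. We shall instead keep all the suitable rotations and share the weight between them, and then average over a second family of rotations. The first step is a classical lemma from the theory of random walks~\cite[Section XII.6]{Fel}, and the second uses Katona's cycle argument~\cite{Kat}. We include the proofs of both.

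Given a sequence of distinct elements of $[d]$, consider the partial sums of the corresponding coefficients $c_i$. A position is a \emph{record} if its partial sum is strictly larger than all the earlier ones, including the empty sum. Cutting after each record splits the sequence into \emph{blocks}, followed by a possibly empty tail. A block has positive sum and its proper initial sums are at most $0$, while all initial sums of the tail are at most $0$. If we rearrange the blocks, the records are therefore still exactly the ends of the blocks. For a permutation $\pi$ of $[d]$, let $h_1(\pi)<h_2(\pi)<\cdots$ be the partial sums at its records.

\begin{claim}
The weight of the slab is
\begin{equation}\label{eq:records}
\frac1{d!}\sum_{\pi}\ \sum_{r\,:\,1\le h_r(\pi)<2}\frac1r.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
Let $S$ be a set in the slab, and fix a cyclic ordering of $S$. Since $S$ has positive sum, some rotation ends in a record: take any rotation, find the first position at which its partial sum is largest, and rotate that position to the end. Suppose the resulting sequence has $r$ blocks. The $r$ rotations that start at the beginning of a block also end in their $r$th record. Any other rotation ends with a nonempty proper initial segment of a block, whose sum is at most $0$, and so it does not end in a record.

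It follows that each of the $(|S|-1)!$ cyclic orderings of $S$, combined with each of the $(d-|S|)!$ orderings of $[d]\setminus S$, contributes $r\cdot\frac1r=1$ to the double sum. The total contribution of $S$ to~\eqref{eq:records} is thus $(|S|-1)!(d-|S|)!/d!$, which is its weight. Conversely, every term of~\eqref{eq:records} arises from a unique set in the slab, namely the union of the first $r$ blocks of $\pi$.
\end{proof}

Let $s=s(\pi)$ be the number of records with $h_r(\pi)<2$. Permutations with $s=0$ contribute nothing. Cyclically rotating the first $s$ blocks preserves the value of $s$, so the remaining permutations fall into classes, each consisting of $s$ such rotations. It suffices to show that each class contributes at most $s$ to the double sum in~\eqref{eq:records}.

Fix a class, and place its $s$ blocks around a circle. Let $n_r$ be the number of starting blocks for which the arc of $r$ consecutive blocks has sum at least $1$. The class then contributes $\sum_{r=1}^sn_r/r$. The blocks have positive sums with total less than $2$, so any two arcs of sum at least $1$ intersect. Considering complementary arcs, we get $n_r+n_{s-r}\le s$ for $1\le r<s$.

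We also have $n_r\le r$ for $r\le s/2$. To see this, fix one of the arcs being counted. Each of the others begins or ends at one of its $r-1$ internal gaps, and the two arcs of length $r$ that meet at a given gap are disjoint. Hence, for $r\le s/2$,
\[ \frac{n_r}{r}+\frac{n_{s-r}}{s-r}\le\frac{s}{s-r}+n_r\left(\frac1r-\frac1{s-r}\right)\le2. \]
It follows that $\sum_{r=1}^{s-1}n_r/r\le s-1$. As $n_s\le s$, the class contributes at most $s$, and Theorem~\ref{thm:slab} is proved.

\section{Almost $k$-covers of grids}\label{sec:covers}

We now show that the bounds obtained from our weightings are close to the truth. We then use the integrality of a cover to go beyond them.

\subsection{Matching constructions}

Our planar covers follow the construction in~\cite{BBDB}, with some attention paid to the rounding. Given $\lambda>0$, take
\begin{itemize}
\item $\min\{k,\ceil{\lambda x}\}$ copies of column $x$, for $1\le x\le m$,
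\item $\min\{k,\ceil{\lambda y}\}$ copies of row $y$, for $1\le y\le n$, and
\item $\max\{0,k-\ceil{\lambda s}\}$ copies of the line $x+y=s$, for each integer $s\ge1$.
\end{itemize}
Since $\ceil{\lambda x}+\ceil{\lambda y}\ge\ceil{\lambda(x+y)}$, this is an almost $k$-cover of $\Gamma_{m,n}$.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:rect}]
First take $\lambda=k/N$, with $N$ as in~\eqref{eq:N}. Without the rounding, the number of lines would be
\[ \frac kN\left(\binom{m+1}2+\binom{n+1}2+\binom N2\right)=k(N-1+z)=k\tau. \]
Rounding adds at most $m+n$ lines, and adds none if $N\mid k$. This gives the upper bound in Theorem~\ref{thm:rect}(a), and those involving $\varphi$ in Theorem~\ref{thm:main}.

Next, let $m=n$ and $\lambda=L/m$. There are $m-\floor{jm/L}$ values $x\le m$ with $\ceil{\lambda x}>j$, for $0\le j<L$, and there are $\floor{jm/L}$ values $s\ge1$ with $\ceil{\lambda s}\le j$. The number of lines is therefore at most
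\[ 2\sum_{j=0}^{L-1}\left(m-\floor*{\frac{jm}L}\right)+\sum_{j=1}^{k-1}\floor*{\frac{jm}L}. \]
This equals $m\psi(k)$ if $L\mid m$, and is always at most $m\psi(k)+2L\le m\psi(k)+2k$.

Finally, suppose $m\ge(k-1)n$, and take $\lambda=1/n$. Each row is used once. Every other line passes through one of the points $(1,0),\dots,(m,0)$, and each of these points lies on exactly $k$ lines. The cover thus has size $km+n$, which is optimal by~\eqref{eq:BS}.
\end{proof}

In higher dimensions, we use dilated copies of the weighting and the cover of Clifton and Huang.

\begin{proof}[Proof of Corollary~\ref{cor:highdim}]
For each integer $j$ with $m/2<j\le m$ and each nonzero $x\in\{0,1\}^d$, give the point $jx$ the weight that~\eqref{eq:CHweight} gives to $x$. The total weight is $\ceil{m/2}H_d$. If the hyperplane $\{v:c\cdot v=1\}$ contains $jx$, then $(mc)\cdot x=m/j\in[1,2)$, and $j$ is determined by $x$. By Theorem~\ref{thm:slab}, the hyperplane has weight at most $1$, which proves the lower bound.

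For the upper bound, take $\ceil[\big]{k/\big(|I|\binom d{|I|}\big)}$ copies of the hyperplane $\sum_{i\in I}v_i=j$, for each nonempty $I\subseteq[d]$ and each $1\le j\le m$. This uses at most $mH_dk+2^dm$ hyperplanes. A point with support $S\ne\emptyset$ lies on one of the hyperplanes associated with $I$ whenever $|I\cap S|=1$. For such a set $I$, the quantity $1/\big(|I|\binom d{|I|}\big)$ is the probability that $I$ is the shortest initial segment of a random permutation to meet $S$. These probabilities sum to $1$, so the point is covered at least $k$ times.
\end{proof}

\subsection{Beyond the fractional bound}\label{sec:improve}

When $k$ is fixed and $m$ is large, we have $m\psi(k)>k\varphi(m)$, so no single weighting of the points can prove Theorem~\ref{thm:main}(ii). We shall instead let the hooks depend on the cover.

Let $\mathcal H$ be a smallest almost $k$-cover of an $(m,n)$-corner grid. Let $c_x$ and $r_y$ be the multiplicities of column $x$ and row $y$ in $\mathcal H$, with $c_0=r_0=0$. The \emph{value} of a hook $P$ is
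\[ v(P)=\sum_xc_x+\sum_yr_y+\sum_{(x,y)\in P}(k-c_x-r_y). \]
Each nonzero point $(x,y)$ lies on at least $k-c_x-r_y$ oblique lines of $\mathcal H$. By Lemma~\ref{lem:compatible},
\begin{equation}\label{eq:pair}
2|\mathcal H|\ge v(P)+v(P')\qquad\text{whenever $P$ and $P'$ are compatible.}
\end{equation}
Expanding the definition gives
\begin{equation}\label{eq:value}
\begin{aligned}
v(R(a,b))&=(a+b)k-bc_a+\sum_{x>a}c_x+\sum_{y>b}r_y,\\
v(U(a,b))&=(a+b)k-ar_b+\sum_{x>a}c_x+\sum_{y>b}r_y.
\end{aligned}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(ii)]
Here $m=n$. For $0\le i\le L$, define
\[ a_i=\max\{x\in\{0,\dots,m\}:c_x\le i\}\qquad\text{and}\qquad b_i=\max\{y\in\{0,\dots,m\}:r_y\le i\}. \]
Both sequences are nondecreasing. If $x>a_t$ then $c_x\ge t+1$, and so
\begin{equation}\label{eq:tail}
\sum_{x>a_i}c_x\ge\sum_{t=0}^L\big(m-\max\{a_i,a_t\}\big)=(L+1)m-(i+1)a_i-\sum_{t=i+1}^La_t.
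\end{equation}
The analogous inequality holds for the rows.

We now choose a random hook $P$ in the auxiliary grid $\Gamma_L$, whose coordinates represent multiplicities. The definition of $L$ gives $L<k\le2L$, and shows that
\[ \theta=\frac{1}{2L}\left(L(L+1)-\binom k2\right) \]
lies in $[0,1]$. We can therefore apply Lemmas~\ref{lem:balance} and~\ref{lem:pairing} to $\Gamma_L$, with $k$ in place of $N$ and with $z=0$. The hook $P$ then has length $k-1$.

For $i+j=k-1$, we \emph{lift} the hooks $R(i,j)$ and $U(i,j)$ of $\Gamma_L$ to the hooks $R(a_i,b_j)$ and $U(a_i,b_j)$ of $\Gamma$. We also define
\[ u(R(i,j))=(2L+2)m+ja_i-\sum_{t=i+1}^La_t-\sum_{t=j+1}^Lb_t, \]
and define $u(U(i,j))$ in the same way, with $ib_j$ in place of $ja_i$. Substituting~\eqref{eq:tail} into~\eqref{eq:value}, we find
\begin{equation}\label{eq:lift}
\begin{aligned}
v(R(a_i,b_j))&\ge u(R(i,j))+b_j(i-c_{a_i}),\\
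v(U(a_i,b_j))&\ge u(U(i,j))+a_i(j-r_{b_j}),
\end{aligned}
\end{equation}
where the last term in each line is nonnegative.

\begin{claim}
Every pair $R(i,j)$, $U(i',j')$ arising from Lemma~\ref{lem:pairing} satisfies
\[ 2|\mathcal H|\ge u(R(i,j))+u(U(i',j')). \]
\end{claim}

\begin{proof}[Proof of Claim]
The two hooks are compatible and have $i,j'\ge1$, so their ends are distinct. As both have length $k-1$, we get $i'<i$ and $j<j'$, and hence $i+j'\ge k$. The lifts satisfy $a_{i'}\le a_i$ and $b_j\le b_{j'}$. If they are compatible, the claim follows from~\eqref{eq:pair} and~\eqref{eq:lift}.

Otherwise, both lifts end at a point $(a,b)$ with $a,b\ge1$, and we apply~\eqref{eq:pair} to $R(a,b-1)$ and $U(a,b)$ instead. This reduces the total value by
\[ k-c_a-r_b\le(i-c_a)+(j'-r_b)\le b(i-c_a)+a(j'-r_b), \]
which is covered by the last terms in~\eqref{eq:lift}.
\end{proof}

Averaging over the random pair gives $|\mathcal H|\ge\EE u(P)$. Collecting the coefficients of $a_t$ and $b_t$ and using~\eqref{eq:balance}, we obtain
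\begin{align*}
\EE u(P)&=(2L+2)m-\sum_{t=1}^La_t\big(\PP(X<t)-(k-1-t)p_t\big)-\sum_{t=1}^Lb_t\big(\PP(Y<t)-(k-1-t)q_t\big)\\
&=(2L+2)m-\theta(a_L+b_L)\ge(2L+2-2\theta)m=m\psi(k).\qedhere
\end{align*}
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. For the last remaining statement, a single pair of hooks is enough.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:rect}(b)]
Suppose $n\le m<(k-1)n$, so that $k\ge3$. We must show that $|\mathcal H|>km+n$. For each $b\ge1$, the hooks $R(m,0)$ and $U(m,b)$ are compatible, and so~\eqref{eq:pair} and~\eqref{eq:value} give
\begin{equation}\label{eq:thin}
2|\mathcal H|\ge2km+kb-mr_b+\sum_{y\ge1}r_y+\sum_{y>b}r_y.
\end{equation}
If some row is unused, let $b$ be the last such row. Both sums in~\eqref{eq:thin} are then at least $n-b$, so $2|\mathcal H|\ge2(km+n)+(k-2)b$. If every row is used exactly once, taking $b=n$ gives $2|\mathcal H|\ge2(km+n)+(k-1)n-m$. In the remaining case, $\mathcal H$ has more than $n$ horizontal lines, and it needs another $km$ lines to cover the $x$-axis. In all three cases, $|\mathcal H|>km+n$.
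\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have found the asymptotic size of the smallest almost $k$-covers of the planar standard grid, whether one or both of the parameters grow, and the exact size along two infinite families. We end with three problems that our arguments do not resolve.

\paragraph{Exact values} Outside the two divisibility conditions, the bounds in Theorem~\ref{thm:main} may differ by up to $2\min\{k,m\}$. In particular, for such parameters we have only shown that the standard grid is the easiest corner grid up to this error. Our construction has a free parameter, and it may be that optimising it always gives the answer.

\begin{ques}
Is it true for all $m\ge1$ and $k\ge2$ that
\[ f(\Gamma_m,k)=\min_{\lambda>0}\left(2\sum_{x=1}^m\ceil{\lambda x}+\sum_{s\ge1}\max\{0,k-\ceil{\lambda s}\}\right)? \]
\end{ques}

\paragraph{Moving the origin} We have relied on the origin being a corner of the grid. If it is an interior point, one can place hooks in several quadrants, but a single line may then collect weight from more than one of them. The following case, raised in~\cite{BBDB}, is the natural one to try next.

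\begin{ques}
What is the asymptotic value of $f(\{-m,\dots,m\}^2,k)$ as $k,m\to\infty$?
\end{ques}

\paragraph{Higher dimensions} Using the hyperplanes $\sum_ix_i=s$ as diagonals, the planar construction gives an almost $k$-cover of $\{0,\dots,m\}^d$ of size $(\sqrt d+o(1))km$, for fixed $d$ and $k,m\to\infty$. This is asymptotically optimal for $d\le2$. However, Corollary~\ref{cor:highdim} shows that the true constant lies between $\frac12H_d$ and $H_d$, so it grows only logarithmically with $d$.

\begin{ques}
For fixed $d\ge3$, what is the asymptotic value of $f(\{0,\dots,m\}^d,k)$ as $k,m\to\infty$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and Z.~F\"uredi. Covering the cube by affine hyperplanes. \emph{European J. Combin.}, 14:79--83, 1993.

\bibitem{BS} S.~Ball and O.~Serra. Punctured combinatorial Nullstellens\"atze. \emph{Combinatorica}, 29:511--522, 2009.

\bibitem{BCH} A.~Basit, A.~Clifton, and P.~Horn. Covering triangular grids with multiplicity. arXiv preprint, 2023.

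\bibitem{BBDB} A.~Bishnoi, S.~Boyadzhiyska, S.~Das, and Y.~den Bakker. Covering grids with multiplicity. \emph{Combinatorial Theory}, 3, 2023.

\bibitem{BN} A.~Bishnoi and S.~Nene. Covering half-grids with lines and planes. arXiv preprint, 2025.

\bibitem{CH} A.~Clifton and H.~Huang. On almost $k$-covers of hypercubes. \emph{Combinatorica}, 40:511--526, 2020.

\bibitem{DDLY} S.~Das, V.~Djaljapayan, Y.-C.~R. Lin, and W.-H. Yu. Stability for hyperplane covers. arXiv preprint, 2023.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume II. Wiley, second edition, 1971.

\bibitem{HWW} Z.~Huang, M.~Wang, and S.~Wang. Covering hypercube $mB^n$. arXiv:2603.14262, 2026.

\bibitem{Jam} R.~E. Jamison. Covering finite fields with cosets of subspaces. \emph{J. Combin. Theory Ser. A}, 22:253--266, 1977.

\bibitem{Kat} G.~O.~H. Katona. A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem. \emph{J. Combin. Theory Ser. B}, 13:183--184, 1972.

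\bibitem{Lub} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.

\end{thebibliography}

\end{document}
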